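\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the length bounds for cyclic MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Luo, Cao, Li and Li showed that a nontrivial simple-root $[n,k]_q$ cyclic MDS code has $n\le q+1$ whenever $\gcd(n,q^2-1)>2$, and that $\gcd(n,q^2-1)>1$ is enough for even $k$. We give a one-page proof of this theorem from textbook facts. It compares a codeword of minimum weight with its image under a permutation automorphism that fixes two positions. We also give shorter proofs of their other two length bounds.
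\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Ff_q$ be the finite field of order $q$ and characteristic $p$. An $[n,k]_q$ \emph{code} is a subspace of $\Ff_q^n$ of dimension $k$. It is \emph{maximum distance separable} (MDS) when its minimum Hamming distance equals the Singleton bound $n-k+1$, and \emph{nontrivial} when $2\le k\le n-2$.

The MDS conjecture, which goes back to Segre \cite{Segre}, predicts that a nontrivial MDS code has $n\le q+1$, apart from certain codes of length $q+2$ with $q$ even. The case of prime fields is due to Ball \cite{Ball}, and the range $k\le 2p-2$ to Ball and De Beule \cite{BDB}. A recent preprint of Chen, Huang, Wu and Zhang \cite{CHWZ} presents a proof of the whole conjecture, using Koszul homology and Pfaffians, and reviews the work that led to it. Deng, Feng and Vasil'ev \cite{DFV} had earlier treated codes with a $2$-transitive permutation group.

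A code is \emph{cyclic} when it is invariant under the cyclic shift of positions. Throughout this paper cyclic codes are \emph{simple-root}, that is, $\gcd(n,q)=1$. Luo, Cao, Li and Li \cite{LCLL} obtained the following three theorems, of which the first is the principal one.

\begin{thm}\label{thm:A}
A nontrivial $[n,k]_q$ cyclic MDS code has $n\le q+1$ provided that
\begin{enumerate}
\item $\gcd(n,q^2-1)>2$, or
\item $\gcd(n,q^2-1)>1$ and $k$ is even.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
A nontrivial $[n,k]_q$ cyclic MDS code has $n\le q+1$ provided that
\begin{enumerate}
\item $n$ is a multiple of $3$ or of $4$, or
\item $n$ has odd prime factors $\ell_1\ne\ell_2$ such that $\gcd(\ell_1-1,\ell_2-1)=2$.
\end{enumerate}
\end{thm}

A prime $\ell$ is called \emph{safe} if $(\ell-1)/2$ is also prime.

\begin{thm}\label{thm:C}
A nontrivial $[n,k]_q$ cyclic MDS code has $n\le q+1$ provided that
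\begin{enumerate}
\item no prime factor of $n$ exceeds $7$, or
\item $n$ is even, and each prime factor $\ell\ge11$ of $n$ is safe and satisfies $\ell^3\nmid n$ or $\ell\ge\lceil p/2\rceil$, or
\item $n=\ell^e$ with $e\ge3$, where $\ell\ge11$ is a safe prime and $\ell\ge\lceil p/2\rceil$.
\end{enumerate}
\end{thm}

These statements are special cases of the MDS conjecture, but their proofs in \cite{LCLL} are far more elementary than \cite{CHWZ}, which we do not use. The central idea of \cite{LCLL}, which we keep, is that a nonidentity multiplier of the code has at most two fixed points. There it is proved by lifting the code to a splitting field, reducing to a multiplier of prime order, and counting orbits on the Fourier support. The locality bound of \cite{GHSY} is then applied to an auxiliary subcode, once for the code and once for its dual. Condition (2) of Theorem~\ref{thm:A} takes a balance theorem for Fourier supports and a further orbit count. The account by Wu and Zhu \cite[Theorem~17.80 and Corollary~17.82]{WZ} runs along similar lines. Fang and Zhang \cite[Section~III-A]{FZ} prove a more general fixed-point bound, which covers monomial automorphisms. They order the cycles of the permutation and count the linear conditions imposed by vanishing on whole cycles.

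Our contribution is a simpler proof. Like Fang and Zhang, we order the cycles. We then take a single codeword and observe that it agrees with its image in $k$ positions (Lemma~\ref{lem:key}). This observation gives both the fixed-point bound and the congruence on $k$ needed for condition (2). Lifted codes, Fourier supports, the reduction to prime order and the locality bound all become unnecessary. Theorems~\ref{thm:A} and~\ref{thm:B} then require only textbook facts. For Theorem~\ref{thm:C} we shorten the argument of \cite{LCLL} and, as in that paper, invoke \cite{Ball} and \cite{BDB}.

Standard facts are recalled in Section~\ref{sec:prelim}. Section~\ref{sec:AB} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}, Section~\ref{sec:C} the proof of Theorem~\ref{thm:C}, and Section~\ref{sec:end} some closing remarks.

\section{Preliminaries}\label{sec:prelim}

Positions are indexed by $\Zz_n$, the integers modulo $n$. We write $\ord_n(a)$ for the order of $a$ in the unit group $\Zz_n^\times$, and $\varphi$ for Euler's function.

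\subsection{Linear MDS codes}

In an $[n,k]_q$ MDS code, the entries in any $k$ positions can be prescribed freely and determine the codeword. In particular, every set of $k-1$ positions is the exact zero set of some codeword. A code is MDS if and only if its dual is. See \cite[Chapter~11]{MS} for these facts and for the next lemma, whose proof we recall.

\begin{lem}\label{lem:elementary}
For a nontrivial $[n,k]_q$ MDS code, $n\le q+k-1$ and $n\le 2q-2$.
\end{lem}
\begin{proof}
The codewords vanishing in $k-2$ given positions form a space of dimension two, which has $q+1$ subspaces of dimension one. Each of the other $n-k+2$ coordinates vanishes on one of these subspaces, and no two vanish on the same one. Hence $n-k+2\le q+1$. The dual code gives $k+2\le q+1$, and we add the two inequalities.
\end{proof}

The following published results are needed only in Section~\ref{sec:C}.

\begin{lem}\label{lem:Ball}
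Let $q=p^f$. A nontrivial $[n,k]_q$ MDS code has $n\le q+1$ if
\begin{enumerate}
\item $f=1$ {\rm\cite{Ball}}, or
\item $p$ is odd, $f\ge2$ and $k\le 2p-2$ {\rm\cite{BDB}}.
\end{enumerate}
\end{lem}

A permutation $\sigma$ of the positions acts on words by $(\sigma c)_{\sigma(i)}=c_i$. It is an \emph{automorphism} of a code $\cc$ if $\sigma\cc=\cc$.

\subsection{Cyclic codes}

We use the following facts from \cite[Chapter~4]{HP}. Writing a word $c$ as $c(x)=\sum_i c_ix^i$ makes a cyclic code $\cc$ an ideal of $\Ff_q[x]/(x^n-1)$. This ideal is generated by a monic divisor $g$ of $x^n-1$. The \emph{check polynomial} $(x^n-1)/g$ has degree $\dim\cc$ and divides every polynomial that annihilates $\cc$. The dual of $\cc$ is cyclic.

Since $c(x^q)=c(x)^q\in\cc$ for $c\in\cc$, the multiplier
\[
\mu:\Zz_n\longrightarrow\Zz_n,\qquad i\longmapsto qi,
\]
is an automorphism of $\cc$. Its order is $\ord_n(q)$, and $\mu^j$ has exactly $\gcd(n,q^j-1)$ fixed points. The cycles of $\mu$ correspond to the irreducible factors of the squarefree polynomial $x^n-1$, with the length of a cycle equal to the degree of its factor. The cycle $\{0\}$ corresponds to $x-1$ and, for even $n$, the cycle $\{n/2\}$ corresponds to $x+1$.

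\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

\subsection{Auxiliary lemmas}

The first lemma is the key step. Fixed points count as cycles of length one.

\begin{lem}\label{lem:key}
Let $\sigma$ be an automorphism of a nontrivial $[n,k]_q$ MDS code, and suppose that $\sigma$ fixes two positions $a\ne b$. Then the cycles of $\sigma$ on the other $n-2$ positions all have the same length, and this length divides $k-1$. In particular, an automorphism with three fixed points is the identity.
\end{lem}
\begin{proof}
List the other $n-2$ positions cycle by cycle, taking the cycles in any order and writing each as $i,\sigma(i),\sigma^2(i),\ldots$\,. Let $S$ consist of the first $k-1$ entries. We claim that $S$ is a union of cycles.

At most one cycle is split by $S$, and it meets $S$ in an initial segment. Hence $|S\cap\sigma S|\ge k-2$. Let $c$ be a codeword with zero set $S$, so that $\sigma c$ has zero set $\sigma S$. The codewords $c$ and $\sigma c$ agree on
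\[
\{a,b\}\cup(S\cap\sigma S),
\]
a set of at least $k$ positions. Therefore $c=\sigma c$, and $S=\sigma S$ as claimed.

Since $0<k-1<n-2$, there are cycles both inside and outside $S$. Let $X$ be any cycle inside and $Y$ any cycle outside. Form a new list that starts with the cycles of $S\setminus X$, followed by $Y$ and then by $X$. Its first $k-1$ entries split $Y$ if $|Y|>|X|$, and split $X$ if $|Y|<|X|$. The claim applies to this list too, so $|X|=|Y|$. Thus all the cycles have one length, which divides $|S|=k-1$.
\end{proof}

The second lemma takes the place of \cite[Lemma~3.4]{LCLL}. The equality of dimensions in its proof is the simplest instance of the balance property in \cite[Lemma~2.8]{LCLL}, whose complex analogue is in \cite{ACM}.

\begin{lem}\label{lem:even}
Let $\cc$ be a nontrivial $[n,k]_q$ cyclic MDS code with $n$ even, and put $m=\ord_n(q)$. Then $k\equiv1\pmod m$. If $k$ is even, then $m=1$.
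\end{lem}
\begin{proof}
Here $q$ is odd, and $\mu$ fixes $0$ and $n/2$. By Lemma~\ref{lem:key}, its other cycles have a common length, necessarily $m$, and $k\equiv1\pmod m$.

Let $k$ be even. We have $\cc=\cc_+\oplus\cc_-$ with the cyclic codes $\cc_\pm=\{c\in\cc:x^{n/2}c=\pm c\}$. A word of $\cc_\pm$ whose first $k/2$ entries vanish has $k$ zeros, so it is zero. Hence both summands have dimension at most $k/2$, and therefore exactly $k/2$. The check polynomial of $\cc_-$ thus has degree $k/2$. It divides $x^{n/2}+1$, whose irreducible factors have degree $m$, except possibly for a single factor $x+1$. So $k/2\equiv0$ or $1\pmod m$, and $k\equiv 0$ or $2\pmod m$. Together with $k\equiv1\pmod m$, this forces $m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Under condition (1) we conclude as in \cite{LCLL}. The automorphism $\mu^2$ has at least three fixed points, so it is the identity by Lemma~\ref{lem:key}. That is, $n\mid(q-1)(q+1)$. If $\gcd(n,q-1)>2$, then $\mu$ is the identity for the same reason, and $n\mid q-1$. Otherwise $n\mid 2(q+1)$. By Lemma~\ref{lem:elementary}, $n$ is then a proper divisor of $2(q+1)$, so $n\le q+1$.

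If (2) holds and (1) fails, then $\gcd(n,q^2-1)=2$, so $n$ and $k$ are both even. Lemma~\ref{lem:even} gives $n\mid q-1$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Consider any nontrivial $[n,k]_q$ cyclic MDS code with $n>q+1$, and put $m=\ord_n(q)$. Then
\begin{equation}\label{eq:orders}
\gcd(n,q^2-1)\le2,\qquad m\ge3,\qquad m\mid\varphi(d)\ \text{ for every divisor $d\ge3$ of $n$}.
\end{equation}
The first assertion is Theorem~\ref{thm:A}, and it implies the second because $n>2$. For the third, $d$ divides $\gcd(n,q^{\varphi(d)}-1)$, so $\mu^{\varphi(d)}$ has at least three fixed points and is the identity.

Under either hypothesis of Theorem~\ref{thm:B}, the third assertion gives $m\mid2$, which contradicts the second. \qed

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

The plan is that of \cite[Section~4]{LCLL}: reduce to $q=p^2$, and control the dimension at even lengths by passing to a code of length $2\ell$.

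\subsection{Auxiliary lemmas}

The first lemma merges the field descent and the two valuation estimates of \cite[Lemmas~2.9, 4.3 and~4.4]{LCLL}.

\begin{lem}\label{lem:field}
Let $\ell=2r+1$ be a safe prime and $n=\varepsilon\ell^e$, with $\varepsilon\in\{1,2\}$ and $e\ge1$. Let $q$ be the least power of $p$ for which there is a nontrivial cyclic MDS code $\cc$ of length $n$ over $\Ff_q$. If $n>q+1$, then $q=p^2$, $r$ is odd and $\ord_n(p)=2r$.
\end{lem}
\begin{proof}
Put $q=p^f$, $t=\ord_n(p)$ and $m=\ord_n(q)$. The generator polynomial of $\cc$ splits over $\Ff_{p^t}$, so its coefficients lie in $\Ff_{p^f}\cap\Ff_{p^t}$. Over this subfield it generates a cyclic code of the same dimension, which is contained in $\cc$ and hence is MDS. The minimality of $q$ gives $f\mid t$. Therefore $fm=t$ divides $\varphi(n)=2r\ell^{e-1}$. By \eqref{eq:orders}, we also have $m\mid 2r$ and $m\ge3$.

Suppose that $\ell\mid f$. Then $e\ge2$ and $q=Q^\ell$ for an integer $Q\ge2$. In the cyclic group $\Zz_n^\times$, the elements of order dividing $\ell$ are those congruent to $1$ modulo $n/\ell$. Since $(Q^{2r})^\ell=q^{2r}\equiv1\pmod n$, we get $Q^{2r}\equiv1\pmod{n/\ell}$. The group $\Zz_{n/\ell}^\times$ is also cyclic, so $Q^r\equiv\pm1\pmod{n/\ell}$ and $n/\ell\le Q^r+1$. Moreover $\ell=2r+1\le Q^r+1$ and $Q^r\ge4$. Hence
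\[
n\le(Q^r+1)^2<2Q^{2r}\le Q^{\ell}=q,
\]
which is false.

So $\ell\nmid f$, and $fm\mid2r$. As $m\ge3$, and $f\ge2$ by Lemma~\ref{lem:Ball}(1), the only possibility is $f=2$ and $m=r\ge3$.
\end{proof}

The second paragraph of the next proof is the circulant-minor argument of \cite[Lemma~4.6]{LCLL}, expressed directly in terms of codewords.

\begin{lem}\label{lem:twice}
Let $\ell=2r+1\ge7$ be a safe prime, and suppose that $\ord_{2\ell}(q)=r$. Then there is no nontrivial cyclic MDS code of length $2\ell$ over $\Ff_q$.
\end{lem}
\begin{proof}
Suppose that there is one, of dimension $k$. By Lemma~\ref{lem:even}, $k$ is odd and $k\equiv1\pmod r$. Since $r$ is odd and $2\le k\le4r$, we have $k=2r+1=\ell$. So a codeword is determined by its entries on the set $E$ of even positions.

Let $c$ be the codeword with $c_0=1$ that vanishes on $E\setminus\{0\}$. It agrees with $\mu c$ on $E$, so $\mu c=c$. In particular, $c_1=c_q$ and $c_{-1}=c_{-q}$. The shift $c'=x^{q+1}c$ therefore satisfies $c'_1=c_{-q}=c_{-1}=c'_q$. As $q\not\equiv\pm1\pmod{2\ell}$, the odd positions $1$ and $q$ are distinct, and the restrictions of $c$ and $c'$ to $E$ are distinct unit vectors. Some nonzero linear combination of $c$ and $c'$ vanishes at $1$. It then also vanishes at $q$ and on $E\setminus\{0,q+1\}$. This is a nonzero codeword with $k$ zeros, which is impossible.
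\end{proof}

The last lemma is a form of \cite[Lemma~4.7]{LCLL}, proved without Fourier supports.

\begin{lem}\label{lem:period}
Let $\cc$ be an $[n,k]_q$ cyclic MDS code with $n=hN$ and $2h\le k\le n-2h$. Then there is a nontrivial cyclic MDS code of length $N$ over $\Ff_q$.
\end{lem}
\begin{proof}
Consider the cyclic code $\cB=\{b\in\Ff_q^N:(b,\ldots,b)\in\cc\}$. Adding the shifts of a word $c\in\cc$ by the multiples of $N$ shows that the sum of the $h$ blocks of $c$ lies in $\cB$. Hence $(b,\ldots,b)\in\cc^\perp$ for all $b\in\cB^\perp$. It follows that nonzero words have weight at least $(n-k+1)/h>2$ in $\cB$, and at least $(k+1)/h>2$ in $\cB^\perp$. In particular, neither code is $\Ff_q^N$, so neither is zero.

Their minimum distances satisfy $\delta+\delta^\perp\ge(n+2)/h>N$. If $\cB$ were not MDS, then $\cB^\perp$ would not be either, and we would have $\delta+\delta^\perp\le(N-\dim\cB)+\dim\cB=N$. So $\cB$ is MDS, and it is nontrivial because $\delta,\delta^\perp\ge3$.
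\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Suppose that $n>q+1$. The hypotheses involve only $n$ and $p$, so we may take $q$ minimal as in Lemma~\ref{lem:field}. By duality we may assume $k\le n/2$.

All prime factors of $n$ above $3$ are safe, as $5$ and $7$ are safe. Distinct safe primes $\ell_1,\ell_2$ satisfy $\gcd(\ell_1-1,\ell_2-1)=2$. Theorem~\ref{thm:B} therefore leaves only $n=\varepsilon\ell^e$, with $\varepsilon\in\{1,2\}$, $e\ge1$ and $\ell=2r+1$ safe. Lemma~\ref{lem:field} gives $\ell\ge7$, $q=p^2$ and $\ord_n(p)=2r$.

If $\varepsilon=2$, then $\ord_{2\ell}(q)$ divides $\ord_n(q)=r$ and is not $1$ by \eqref{eq:orders}, so it equals $r$. Lemma~\ref{lem:twice} and Lemma~\ref{lem:period} with $h=\ell^{e-1}$ now show that
\begin{equation}\label{eq:small}
k<2\ell^{e-1}=n/\ell\qquad\text{if }\varepsilon=2.
\end{equation}

\medskip\noindent\textit{Case $\ell=7$.}
Since $p$ has order $6$ in the cyclic group $\Zz_n^\times$, we have $n\mid p^3+1$. By \eqref{eq:orders}, $7\nmid p+1$. Hence $7^e$ divides $p^2-p+1$, which is less than $q$. As $q<\varepsilon7^e$, this forces $\varepsilon=2$ and $7^e=p^2-p+1\ge 3q/4$. Thus $n\ge3q/2$. But Lemma~\ref{lem:elementary} and \eqref{eq:small} give $n<q+n/7$, that is, $n<7q/6$.

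\medskip\noindent\textit{Case $\ell\ge11$ and $e\le2$.}
Only hypothesis (2) allows this, so $\varepsilon=2$ and $p$ is odd. Since $k\ge2$, inequality \eqref{eq:small} gives $e=2$ and $k<2\ell$. By Lemma~\ref{lem:elementary}, $2\ell^2<2p^2$, so $\ell\le p-1$ and $k<2p-2$. Lemma~\ref{lem:Ball}(2) yields $n\le q+1$.

\medskip\noindent\textit{Case $\ell\ge11$ and $e\ge3$.}
Hypotheses (2) and (3) both give $p\le2\ell$. By Lemma~\ref{lem:elementary}, $\ell^3\le n<2p^2\le8\ell^2$, so $\ell<8$.

\medskip
Each case ends in a contradiction, and the theorem follows. \qed

\section{Conclusion}\label{sec:end}

We have reproved the three length bounds of \cite{LCLL} under their original hypotheses. The simplification comes mainly from Lemma~\ref{lem:key}, which uses neither cyclicity nor the finiteness of the field. For Theorem~\ref{thm:A}, cyclicity serves only to supply the multiplier $\mu$ and, in even dimension, the decomposition $\cc=\cc_+\oplus\cc_-$ into cyclic codes. The method does not reach every cyclic code. For prime $n$, for example, a nonidentity multiplier has just one fixed point, and Lemma~\ref{lem:key} says nothing about it.

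\end{document}
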